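\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\al}{\alpha}
\newcommand{\id}{{\sf id}}
\newcommand{\Hol}{{\sf Hol}(\B^n,\C^n)}
\def\v{\varphi}
\def\Re{{\sf Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Elementary variation of Loewner chains]{An elementary approach to variations of Loewner chains and to extreme and support points of $S^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bracci, Graham, Hamada and Kohr on variations of ger\"aumig Loewner chains in the unit ball, and of its consequences for support points and extreme points of the class $S^0$. The variation is regarded as a small Lipschitz perturbation of the identity acting on the images of the chain. The contraction principle replaces the theory of the Loewner differential equation, and Taylor expansions replace the Docquier--Grauert theorem.
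\end{abstract}

\maketitle

\section{Introduction}

Write $\B^n$ for the Euclidean unit ball of $\C^n$, and $S$ for the set of univalent mappings $f:\B^n\to\C^n$ with $f(0)=0$ and $df_0=\id$. When $n=1$ this set is compact, and its extreme points and support points are slit mappings (see \cite{Du}, \cite{HM}).

Compactness is lost for $n>1$. Extremal problems are then posed in the compact subclass $S^0$ of mappings with parametric representation (see \cite{GHK}, \cite{GKK}). Its support points need not resemble the classical ones: Bracci \cite{B} found one which is bounded. A survey is given in \cite{BR}.

To show that a mapping is not extremal, one has to move it inside $S^0$. Bracci, Graham, Hamada and Kohr \cite{BGHK} did this for the Loewner chains which they called {\sl ger\"aumig}. Definitions are recalled in Section \ref{chains}. Their variation theorem \cite[Theorem 3.1]{BGHK} is the following.

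\begin{theorem}\label{variation}
Let $(f_t)_{t\geq0}$ be a normalized Loewner chain on $\B^n$ which is ger\"aumig in $[0,T)$. There is $\epsilon_0>0$ with the following property. Let $0<\epsilon\leq\epsilon_0$, let $\al(t):=\epsilon\max\{1-t/T,0\}$, and let $h\in\Hol$ satisfy $h(0)=0$, $dh_0=0$, and $\|h(z)\|\leq1$, $\|dh_z\|\leq1$ on $\B^n$. Then $(f_t+\al(t)h)_{t\geq0}$ is a normalized Loewner chain, and it is normal if $(f_t)_{t\geq0}$ is normal.
\end{theorem}

From it they deduced the next two results \cite[Proposition 1.1 and Theorem 1.2]{BGHK}.

\begin{theorem}\label{squeeze}
If a normal Loewner chain $(f_t)_{t\geq0}$ is exponentially squeezing in some interval $[T_1,T_2)$, $0\leq T_1<T_2\leq\infty$, then $f_0$ is neither a support point nor an extreme point of $S^0$.
\end{theorem}

\begin{theorem}\label{dilate}
If $g\in S^0$ and $0<r<1$, then $f(z):=g(rz)/r$ belongs to $S^0$ and is neither a support point nor an extreme point of $S^0$.
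\end{theorem}

In \cite{BGHK}, Theorem \ref{variation} is proved by estimating the vector field of the perturbed family. Subordination and univalence are then recovered from the description of all solutions of the Loewner PDE in terms of the canonical one. Theorem \ref{squeeze} uses, in addition, the propagation of extreme points \cite{GHKK} and of support points \cite{Schl} along a chain. The result on support points depends on the Runge property of the images, which comes from a theorem of Docquier and Grauert \cite{DG} (see \cite{ABW}). Roth \cite{Ro} gave another proof of the assertions on support points. It rests on a Pontryagin maximum principle and on the same Runge property.

The purpose of this note is to prove the three theorems without these tools. We write
\[
f_t+\al(t)h=(\id+H_t)\circ f_t,\qquad H_t:=\al(t)\,h\circ f_t^{-1}.
\]
The domains $f_t(\B^n)$ expand with a speed bounded from below, while $H_t$ varies slowly in space and in time. By the triangle inequality, $\id+H_t$ is then injective, and by the contraction principle the perturbed domains still increase. This is the content of Section \ref{vari}. The applications are in Section \ref{support}, where the necessary approximation result is proved directly.

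Several ideas in Section \ref{support} are borrowed. Composing polynomial perturbations with a transition mapping, and then using density, is the strategy of Schlei{\ss}inger \cite{Schl}, \cite{Schl2}, which builds on \cite{GHKK} and on the one-variable argument in \cite{HM}. Lemma \ref{insert} is a variant of the reparametrization in \cite[Theorem 2.20]{BGHK}. The statement of Lemma \ref{dense} is known, and approximation in small steps is the classical idea behind \cite{DG}; on the ball, each step turns out to be a Taylor expansion.

\section{Loewner chains and squeezing conditions}\label{chains}

\subsection{Loewner chains and the class $S^0$}
The space $\Hol$ carries the topology of uniform convergence on compacta. We denote by $B(x,\rho)$ the open ball with center $x$ and radius $\rho$.

A {\sl normalized Loewner chain} is a family $(f_t)_{t\geq0}$ of univalent mappings $\B^n\to\C^n$ with $f_t(0)=0$, $d(f_t)_0=e^t\id$, and $f_s(\B^n)\subset f_t(\B^n)$ for $s\leq t$. Its {\sl transition mappings} are $\v_{s,t}:=f_t^{-1}\circ f_s$. The Schwarz lemma gives
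\begin{equation}\label{schwarz}
\|\v_{s,t}(z)\|\leq\|z\|,\qquad z\in\B^n,\ 0\leq s\leq t.
\end{equation}
The chain is {\sl normal} if $\{e^{-t}f_t\}_{t\geq0}$ is a normal family, that is, locally uniformly bounded. By \eqref{schwarz}, $f_s(r\B^n)\subset f_t(r\B^n)$ for $r<1$ and $s\leq t$. Hence normality depends only on the $f_t$ with $t$ large.

The class $S^0$ is the set of initial elements $f_0$ of normal Loewner chains. This standard description is equivalent to the definition by parametric representation \cite{GKK}.

\subsection{Exponentially squeezing chains and ger\"aumig chains}
The following notions come from \cite{BGHK}.

\begin{definition}
A normalized Loewner chain is {\sl exponentially squeezing in $[T_1,T_2)$}, with ratio $c\in(0,1]$, if
\begin{equation}\label{sq}
\|\v_{s,t}(z)\|\leq e^{-c(t-s)}\|z\|,\qquad z\in\B^n,\ T_1\leq s<t<T_2.
\end{equation}
It is {\sl ger\"aumig in $[0,T)$}, $T>0$, if for some $a,b>0$:
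\begin{itemize}
\item[(G1)] $\|[d(f_t)_z]^{-1}\|\leq1/a$ for all $t\in[0,T)$ and $z\in\B^n$;
\item[(G2)] $\|\frac{\partial f_t}{\partial t}(z)\|\leq b$ for a.e. $t\in[0,T)$ and all $z\in\B^n$;
\item[(G3)] it is exponentially squeezing in $[0,T)$, with some ratio $c$.
\end{itemize}
\end{definition}

\begin{remark}\label{lip}
For every normalized Loewner chain, $t\mapsto f_t(z)$ is locally Lipschitz on $[0,\infty)$ \cite[Chapter 8]{GK}. Thus (G2) says that $t\mapsto f_t(z)$ is $b$-Lipschitz on $[0,T]$ for each $z$. By Cauchy's estimate at the origin, (G2) also forces $T<\infty$.
\end{remark}

\begin{remark}
Condition \eqref{sq} is the definition in the introduction of \cite{BGHK}. That paper also uses the equivalent infinitesimal condition $\Re\langle[d(f_t)_z]^{-1}\frac{\partial f_t}{\partial t}(z),z\rangle\geq c\|z\|^2$. The latter gives $\frac{\partial}{\partial t}\|\v_{s,t}(z)\|^2\leq-2c\|\v_{s,t}(z)\|^2$ a.e., and \eqref{sq} follows by integration.
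\end{remark}

\section{Variation by perturbations of the identity}\label{vari}

We begin with a lemma about expanding open sets.

\begin{lemma}\label{key}
Let $(\Omega_t)_{0\leq t\leq T}$ be an increasing family of open subsets of $\C^n$, and let $H_t:\Omega_t\to\C^n$ be holomorphic, with $H_T=0$. Suppose there is $\kappa>0$ such that, whenever $0\leq s\leq t\leq T$ and $x\in\Omega_s$,
\begin{itemize}
\item[(i)] $B(x,\kappa(t-s))\subset\Omega_t$;
\item[(ii)] $\|d(H_s)_x\|\leq1/4$;
\item[(iii)] $\|H_t(x)-H_s(x)\|\leq\kappa(t-s)/4$.
\end{itemize}
Then each $\id+H_t$ is injective on $\Omega_t$, and the sets $(\id+H_t)(\Omega_t)$ increase with $t$.
\end{lemma}

\begin{proof}
Let $x,y\in\Omega_s$ with $\ell:=\|x-y\|>0$, and put $t:=\min\{s+\ell/\kappa,T\}$. If $t<T$, the segment $[x,y]$ lies in $\Omega_t$ by (i), so (ii) gives $\|H_t(x)-H_t(y)\|\leq\ell/4$. If $t=T$, the same inequality is trivial. Applying (iii) at $x$ and at $y$, we get $\|H_s(x)-H_s(y)\|\leq3\ell/4$. Hence $x+H_s(x)\neq y+H_s(y)$.

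Now let $s<t$ and $x\in\Omega_s$. The closed ball $K$ with center $x$ and radius $\kappa(t-s)/2$ lies in $\Omega_t$. By (ii) and (iii),
\[
\|H_s(x)-H_t(y)\|\leq\left(\tfrac14+\tfrac18\right)\kappa(t-s),\qquad y\in K.
\]
So $y\mapsto x+H_s(x)-H_t(y)$ maps $K$ into itself, and it is a contraction by (ii). Its fixed point satisfies $y+H_t(y)=x+H_s(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variation}]
With $a,b,c$ as in (G1)--(G3), set
\[
\kappa:=\frac{a(1-e^{-cT})}{T},\qquad
\epsilon_0:=\frac14\min\left\{a,\ \frac{\kappa}{b/a+1/T}\right\}.
\]
We check the hypotheses of Lemma \ref{key} for $\Omega_t:=f_t(\B^n)$ and $H_t:=\al(t)\,h\circ f_t^{-1}$. Clearly $H_T=0$.

(i) Let $s<t<T$ and $x\in\Omega_s$, and let $y$ be a point of $\partial\Omega_t$ nearest to $x$. On the segment $[x,y)\subset\Omega_t$ the mapping $f_t^{-1}$ is $(1/a)$-Lipschitz by (G1). Its norm is at most $e^{-c(t-s)}$ at $x$ by (G3), and tends to $1$ at $y$. Therefore
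\[
\|x-y\|\geq a(1-e^{-c(t-s)})\geq\kappa(t-s),
\]
the last step by concavity. The case $t=T$ follows by taking the union over $t<T$.

(ii) By (G1), $\|dH_t\|\leq\epsilon/a\leq1/4$ on $\Omega_t$ for $t<T$. This is trivially true for $t=T$.

(iii) Write $x=f_s(z)$. The curve $u\mapsto f_u(z)$, $s\leq u\leq t$, joins $x$ to $f_t(z)$ inside $\Omega_t$, and has length at most $b(t-s)$ by Remark \ref{lip}. Hence
\begin{align*}
\|H_t(x)-H_s(x)\|&\leq\|H_t(x)-H_t(f_t(z))\|+\|\al(t)h(z)-\al(s)h(z)\|\\
&\leq\epsilon\left(\frac ba+\frac1T\right)(t-s)\leq\frac{\kappa(t-s)}4.
\end{align*}

By Lemma \ref{key}, the mappings $f_t+\al(t)h=(\id+H_t)\circ f_t$, $0\leq t\leq T$, are univalent and have increasing images. They have the required normalization because $h(0)=0$ and $dh_0=0$. For $t\geq T$ the family coincides with $(f_t)$. So it is a normalized Loewner chain, and it is normal if $(f_t)$ is.
\end{proof}

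\section{Free directions, support points and extreme points}\label{support}

Recall that $f\in S^0$ is a {\sl support point} of $S^0$ if it maximizes $\Re L$ over $S^0$ for some continuous linear functional $L$ on $\Hol$ which is not constant on $S^0$. It is an {\sl extreme point} if it is not a proper convex combination of two distinct elements of $S^0$. Let
\[
\mathcal H_0:=\{h\in\Hol: h(0)=0,\ dh_0=0\},
\]
and let $\mathcal P$ be the set of polynomial mappings in $\mathcal H_0$. By Taylor expansion, $\mathcal P$ is dense in $\mathcal H_0$.

\begin{definition}
A mapping $k\in\mathcal H_0$ is a {\sl free direction} at $f\in S^0$ if $f+\zeta k\in S^0$ for all sufficiently small $\zeta\in\C$.
\end{definition}

\begin{lemma}\label{free}
If the free directions at $f\in S^0$ are dense in $\mathcal H_0$, then $f$ is neither a support point nor an extreme point of $S^0$.
\end{lemma}

\begin{proof}
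Given a free direction $k\neq0$, the mapping $f$ is the midpoint of $f\pm\zeta k\in S^0$, so it is not extreme. Let $L$ be a continuous linear functional which is not constant on $S^0$. Differences of elements of $S^0$ lie in $\mathcal H_0$, so $L(k)\neq0$ for some free direction $k$. For a suitable small $\zeta$ we then have $\Re L(f+\zeta k)>\Re L(f)$.
\end{proof}

Call a chain $(f_t)_{t\geq0}$ {\sl radial in $[\sigma,\tau]$}, where $0\leq\sigma<\tau<\infty$, if $f_t(z)=f_\tau(e^{t-\tau}z)$ for $\sigma\leq t\leq\tau$.

\begin{lemma}\label{radial}
If a normal Loewner chain $(f_t)_{t\geq0}$ is radial in $[\sigma,\tau]$, then $p\circ\v_{0,\sigma}$ is a free direction at $f_0$ for every $p\in\mathcal P$.
\end{lemma}

\begin{proof}
Let $T:=(\tau-\sigma)/2$. The normal chain $(e^{-\sigma}f_{\sigma+t})_{t\geq0}$ is ger\"aumig in $[0,T)$. Indeed, on this interval its transition mappings are $z\mapsto e^{s-t}z$, and it involves $f_\tau$ only on $e^{-T}\B^n$, where $df_\tau$ and its inverse are bounded.

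Apply Theorem \ref{variation} to small multiples of $p$. For each small $\zeta\in\C$ we obtain a normal chain $(g_t)_{t\geq0}$ with $e^\sigma g_0=f_\sigma+\zeta p$. The mappings
\[
e^\sigma g_0\circ\v_{t,\sigma}\quad(0\leq t\leq\sigma),\qquad
e^\sigma g_{t-\sigma}\quad(t\geq\sigma)
\]
form a normal Loewner chain, whose initial element is $f_0+\zeta\,p\circ\v_{0,\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dilate}]
Let $(g_t)_{t\geq0}$ be a normal chain with $g_0=g$, and let $\tau:=\log(1/r)$. Put $f_t(z):=g(re^tz)/r$ for $t\leq\tau$, and $f_t:=g_{t-\tau}/r$ for $t\geq\tau$. This is a normal chain with $f_0=f$, and it is radial in $[0,\tau]$. By Lemma \ref{radial}, every $p\in\mathcal P$ is a free direction at $f$, so Lemma \ref{free} applies.
\end{proof}

For Theorem \ref{squeeze} we have to produce a radial interval, and to allow $\sigma>0$.

\begin{lemma}\label{insert}
If a normal Loewner chain $(f_t)_{t\geq0}$ is exponentially squeezing in $[T_1,T_2)$, then $f_0$ is also the initial element of a normal Loewner chain which is radial in some interval.
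\end{lemma}

\begin{proof}
Decreasing the ratio $c$, we may assume $c<1$. Fix $\tau\in(T_1,T_2)$ and put $\rho(u):=e^{-c(u-T_1)}$. By \eqref{sq}, the domains $f_u(\rho(u)\B^n)$ increase with $u\in[T_1,\tau]$. Run through the following four families in turn:
\[
\begin{array}{ll}
f_u(z),&0\leq u\leq T_1;\\
f_u(\rho(u)z),&T_1\leq u\leq\tau;\\
f_\tau(\lambda z),&\rho(\tau)\leq\lambda\leq1;\\
f_u(z),&u\geq\tau.
\end{array}
\]
Each family begins where the previous one ends, all the mappings are univalent and fix $0$, and the images increase. The differential at $0$ is $e^t\id$, where $t$ grows continuously and strictly from $0$ to $\infty$. Taking $t$ as the parameter, we obtain a normalized Loewner chain starting at $f_0$. It agrees with $(f_t)$ for $t\geq\tau$, so it is normal. It is radial in $[\tau+\log\rho(\tau),\tau]$.
\end{proof}

\begin{lemma}\label{dense}
For every normalized Loewner chain and every $\sigma\geq0$, the set $\{p\circ\v_{0,\sigma}:p\in\mathcal P\}$ is dense in $\mathcal H_0$.
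\end{lemma}

\begin{proof}
Fix $0<r<R<R'<1$. By Cartan's uniqueness theorem \cite[Theorem 2.1.1]{Ru}, the only holomorphic self-map of $\B^n$ which fixes $0$ and has differential $\id$ there is the identity. Together with Montel's theorem and \eqref{schwarz}, this shows that $\v_{s,t}\to\id$ uniformly on compacta as $t-s\to0$. Choose $\delta>0$ such that $\|\v_{s,t}(z)\|>R$ whenever $\|z\|=R'$ and $0\leq t-s\leq\delta$. For such $s,t$, the open set $\v_{s,t}(R'\B^n)$ contains $0$ and has no boundary point in $R\B^n$. Hence it contains $R\B^n$.

Let $V_t$ be the set of $h\in\mathcal H_0$ which are uniform limits on $r\B^n$ of mappings $p\circ\v_{0,t}$ with $p\in\mathcal P$. Then $V_0=\mathcal H_0$. Let $0\leq t-s\leq\delta$ and $p\in\mathcal P$. The mapping $p\circ\v_{s,t}^{-1}$ is holomorphic on $R\B^n$, so its Taylor polynomials $q_j\in\mathcal P$ converge to it uniformly on $r\B^n$. By \eqref{schwarz},
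\[
q_j\circ\v_{0,t}\longrightarrow p\circ\v_{s,t}^{-1}\circ\v_{0,t}=p\circ\v_{0,s}
\quad\hbox{uniformly on }r\B^n.
\]
Thus $V_s\subset V_t$, and finitely many steps give $V_\sigma=\mathcal H_0$. Since $r<1$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{squeeze}]
By Lemma \ref{insert}, we may replace the chain by one which is radial in some interval $[\sigma,\tau]$. By Lemmas \ref{radial} and \ref{dense}, the free directions at $f_0$ are dense in $\mathcal H_0$. Now apply Lemma \ref{free}.
\end{proof}

\begin{remark}
The nonlinear version \cite[Proposition 4.4]{BGHK} of Theorem \ref{squeeze} follows as well. Let $\Phi:\Hol\to\C$ be Fr\'echet differentiable, and suppose that its differential $L$ at $f_0$ is not constant on $S^0$. There is a free direction $k$ at $f_0$ with $L(k)\neq0$, and $\Phi(f_0+\zeta k)=\Phi(f_0)+\zeta L(k)+o(|\zeta|)$. Hence $f_0$ does not maximize $\Re\Phi$ over $S^0$.
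\end{remark}

\end{document}
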